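\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}
\newcommand{\M}{\mathcal{M}_\nu}
\newcommand{\matrixx}[1]{\begin{pmatrix} #1 \end{pmatrix}}
\newcommand{\rep}[1]{\boldsymbol{#1}}
\newcommand{\eins}{\mathbf{I}}
\newcommand{\dsol}{\Delta m_\mathrm{sol}^2}
\newcommand{\mbb}{m_{\beta\beta}}
\newcommand{\meV}{\,\mathrm{meV}}

\title{Exact Sum Rules from ``Hidden'' $\boldsymbol{O(2)}$ Symmetry in Lepton Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hidden $O(2)$ of lepton mixing is a symmetry of the limit $\dsol=0$. We show that it also has exact consequences for the physical spectrum, for complex breaking of any size. Every invertible Majorana mass matrix is an $O(2)$ invariant term plus terms built from one complex doublet. The doublet block is free of breaking if and only if one complex sum rule holds. This rule fixes both Majorana phases and $\mbb$ in terms of the lightest mass, and requires $m_1\geq 4.1\meV$. We derive it from a renormalizable type-I seesaw model with three Higgs doublets, which has the full $O(2)$ symmetry and needs no cancellations in the charged-lepton sector. For Dirac neutrinos an unbroken doublet block gives $m_\beta=m_2$, i.e.~$\tan\theta_{13}=\cos\theta_{12}\,(\Delta m^2_{21}/\Delta m^2_{32})^{1/2}$, for all values of the couplings. This selects normal ordering and yields $\sin^2\theta_{13}=0.0208\pm0.0003$, currently $2.5\sigma$ below the global fit.
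\end{abstract}
\maketitle

\section{Introduction}

Oscillation experiments now measure both neutrino mass splittings and the moduli of the first row of the leptonic mixing matrix $U$ at the percent level. In the standard parametrization this row reads
\begin{align}
(U_{e1},U_{e2},U_{e3})=\left(c_{12}c_{13},\ s_{12}c_{13}\,e^{i\varphi_2/2},\ s_{13}\,e^{i\varphi_3/2}\right),
\end{align}
where the Dirac phase has been absorbed in the Majorana phase $\varphi_3$. With $P_i\equiv|U_{ei}|^2$, the masses probed by beta decay and by neutrinoless double beta decay are
\begin{align}
m_\beta^2=\sum_i P_i\,m_i^2\,,\qquad \mbb=\Big|\sum_i U_{ei}^2\,m_i\Big|\,.
\end{align}
Tab.~\ref{tab:data} lists the inputs we use. Unless stated otherwise, our numbers are closed formulae evaluated at these values.

\begin{table}[b]
\begin{tabular}{|c|c|c|}
\hline
parameter & normal ordering (NO) & inverted ordering (IO)\\
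\hline
$\Delta m^2_{21}\ [10^{-5}\,\mathrm{eV}^2]$ & $7.451^{+0.071}_{-0.069}$ & $7.438^{+0.072}_{-0.067}$\\
$\Delta m^2_{3\ell}\ [10^{-3}\,\mathrm{eV}^2]$ & $2.514\pm0.015$ & $-2.526^{+0.018}_{-0.017}$\\
$\sin^2\theta_{12}$ & $0.3039^{+0.0054}_{-0.0055}$ & $0.3034^{+0.0057}_{-0.0054}$\\
$\sin^2\theta_{13}$ & $0.02240^{+0.00052}_{-0.00057}$ & $0.02245^{+0.00053}_{-0.00052}$\\
\hline
\end{tabular}
\caption{\label{tab:data} Oscillation parameters from NuFIT~7.0 (variant ATM-IC23)~\cite{nufit}, with $\ell=1$ for NO and $\ell=2$ for IO.}
\end{table}

Two of these quantities are small, $\dsol=\Delta m^2_{21}$ and $\theta_{13}$. Heeck and Rodejohann (HR)~\cite{HR} observed that both vanish if $(\nu_e,(\nu_\mu+\nu_\tau)/\sqrt2)$ is a doublet of an $O(2)$ symmetry, which extends the hidden $\mathbb{Z}_2$ of $\mu$--$\tau$ symmetric mass matrices. They studied small real perturbations and built a seesaw model with three Higgs doublets. That model gives approximate correlations among the mixing angles. Its charged-lepton sector works only for the subgroup $SO(2)$, and only with a cancellation at the level of $10^{-3}$.

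Other authors have also started from a degenerate solar pair. The quaternion model of Ref.~\cite{FM} yields a range for $\theta_{13}$, and Ref.~\cite{PR} generates $\theta_{13}$ and $\dsol$ from one perturbation. The $D_N$ model of Ref.~\cite{AI} uses complex vacuum expectation values (vevs), as we will, but has enough parameters to fit any data. Embedding the symmetry in a finite group fixes $\theta_{13}$ and $\theta_{23}$ at $\dsol=0$~\cite{HeSm,JP}, after which the splitting is supplied by a separate perturbation. To our knowledge, none of these works gives a coupling-independent relation for the physical spectrum that holds to all orders in the breaking.

Relations between $\theta_{13}$ and $r\equiv\Delta m^2_{21}/\Delta m^2_{31}$ are known from texture zeros~\cite{BHR,RTW}. The one closest to our work is $\sin^2\theta_{13}=2r/3$, found by Harrison and Scott~\cite{HS} (see also Ref.~\cite{KHS}). It comes from an ansatz with $P_2=1/3$, in which a further parameter is set to zero by hand. It implies $\sin^2\theta_{12}=0.340$, well outside the present $3\sigma$ range $0.2875$--$0.3212$~\cite{nufit}.

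Here we show that the hidden $O(2)$ gives exact relations without any expansion around $\dsol=0$. The idea is to allow arbitrary breaking wherever the $O(2)$ singlet is involved and none in the doublet block, a pattern that can be enforced by symmetry. For Majorana neutrinos this leads to the sum rule~\eqref{eq:sumrule} and the formula~\eqref{eq:mbb} for $\mbb$. For Dirac neutrinos it leads to Eq.~\eqref{eq:dirac}, which contains the Harrison--Scott relation as a special case but leaves $\theta_{12}$ free.

In Sec.~\ref{sec:O2} we identify the hidden $O(2)$ of a mass matrix with $\dsol\neq0$. Sec.~\ref{sec:breaking} derives the sum rules and compares them with data. Sec.~\ref{sec:model} presents renormalizable models, and Sec.~\ref{sec:conclusions} concludes. Two calculations are given in the appendices.

\section{$\boldsymbol{O(2)}$ Symmetry}
\label{sec:O2}

We split flavor space into a plane $D$, which carries the doublet $\rep2$, and a unit vector $S\perp D$, which carries the singlet $\rep1$. The unit vector along the left-handed electron is called $e$. As in Ref.~\cite{HR} we want $e\in D$, but we do not fix $S$ to be $(0,1,-1)^T/\sqrt2$. The three neutrino masses are taken to be distinct and all $P_i$ nonzero, as observed.

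\subsection{Majorana Neutrinos}

In the flavor basis $\M=U\,\mathrm{diag}(m_1,m_2,m_3)\,U^T$ and $e=(1,0,0)^T$. A unitary change of basis acts as $\M\to W^\dagger\M W^*$ and $e\to W^\dagger e$, so that in any basis
\begin{align}
(\M)_{ee}=e^\dagger\M\, e^*\,,\qquad (\M^{-1})_{ee}=e^T\M^{-1}e\,.
\end{align}
We claim that every invertible $\M$ has an orthonormal basis $(d_1,d_2,S)$ in which
\begin{align}
\M=\matrixx{m_0\,\eins+c\,v^*v^\dagger & n\,v^*\\ n\,v^\dagger & s},\qquad
e=\matrixx{\cos\beta\\ i\sin\beta},\qquad v=\matrixx{i\sin\beta\\ \cos\beta}.
\label{eq:normal}
\end{align}
Here $\eins$ is the $2\times2$ unit matrix, $e$ and $v$ are orthonormal vectors in $D=\mathrm{span}(d_1,d_2)$, $0<\beta\leq\pi/4$, and $c,n,s$ are complex. The mass $m_0>0$ is given by
\begin{align}
\frac1{m_0^2}=\sum_i\frac{P_i}{m_i^2}\,.
\label{eq:m0}
\end{align}

To prove this, define $f\equiv(m_0\M^{-1}e)^*$. This vector transforms like $e$, and has unit length by Eq.~\eqref{eq:m0}. The Cauchy--Schwarz inequality gives
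\begin{align}
|f^\dagger e|=m_0\,\big|(\M^{-1})_{ee}\big|\leq m_0\sum_i \frac{P_i}{m_i}<1\,,
\end{align}
strictly because the masses differ. We rephase $e$ such that $f^\dagger e=\cos2\beta$ with $0<\beta\leq\pi/4$. Then
\begin{align}
d_1=\frac{e+f}{2\cos\beta}\,,\qquad d_2=\frac{e-f}{2i\sin\beta}
\end{align}
are orthonormal. In this basis $e$ has the form given in Eq.~\eqref{eq:normal}, and $f=e^*$. The definition of $f$ therefore becomes
\begin{align}
\M\,e=m_0\,e\,.
\label{eq:eigen}
\end{align}
The symmetric matrix $\M-m_0\,\mathrm{diag}(1,1,0)$ thus annihilates $e$. Its columns and rows lie in $\{x:e^Tx=0\}=\mathrm{span}(v^*,S)$, which is Eq.~\eqref{eq:normal}. Conversely, any invertible matrix of the form~\eqref{eq:normal} obeys Eq.~\eqref{eq:eigen}, so its $m_0$ is always given by Eq.~\eqref{eq:m0}.

The terms $m_0$ and $s$ form the $O(2)$ invariant matrix of HR, with $O(2)$ acting on $(d_1,d_2)$. All breaking is carried by the single doublet $v$, linearly through $n$ and quadratically through $c$. It matters that $v$ is complex: for $\beta=0$ a reflection would remain unbroken and $\nu_e$ would be a mass eigenstate.

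\subsection{Dirac Neutrinos}

For Dirac neutrinos the relevant matrix is $H=m_Dm_D^\dagger$, with eigenvectors $\nu_i$ and eigenvalues $m_i^2$. We call $D$ an $O(2)$ plane if the $2\times2$ block of $H$ on $D$ is $m_D'^{\,2}\,\eins$ for some mass $m_D'$. We take NO here; for IO one relabels $(1,2,3)\to(3,1,2)$. The $O(2)$ planes are then exactly
\begin{align}
D=\mathrm{span}\left(\nu_2,\ \sqrt{1-r}\,\nu_1+e^{i\phi}\sqrt r\,\nu_3\right),\qquad
S=\sqrt{1-r}\,\nu_3-e^{-i\phi}\sqrt r\,\nu_1\,,
\label{eq:planes}
\end{align}
with arbitrary phase $\phi$, and they all have $m_D'=m_2$.

Indeed, any plane contains a unit vector $x\in\mathrm{span}(\nu_1,\nu_2)$ and a unit vector $y\in\mathrm{span}(\nu_2,\nu_3)$. For an $O(2)$ plane,
\begin{align}
m_D'^{\,2}=x^\dagger Hx\leq m_2^2\leq y^\dagger Hy=m_D'^{\,2}\,.
\end{align}
Hence $m_D'=m_2$ and $x\propto\nu_2$. The unit vector in $D$ orthogonal to $\nu_2$ is some $z_1\nu_1+z_3\nu_3$ with $|z_1|^2m_1^2+|z_3|^2m_3^2=m_2^2$, i.e.~$|z_3|^2=r$. The converse follows by inserting Eq.~\eqref{eq:planes}.

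This argument is Cauchy interlacing~\cite{HJ}, and $\nu_2$ is the analogue of the dark state of a three-level atom~\cite{MS}. For us it shows that the degeneracy of the doublet is compatible with $\dsol\neq0$.

\section{Symmetry Breaking}
\label{sec:breaking}

The statements so far hold for general mass matrices. They become predictive once we demand that \emph{the doublet block is $O(2)$ invariant and $e\in D$}. For Majorana neutrinos we mean by this $c=0$ in Eq.~\eqref{eq:normal}, with $n$ and $s$ arbitrary. For Dirac neutrinos we mean that $e$ lies in an $O(2)$ plane. Sec.~\ref{sec:model} derives both conditions from symmetries.

\subsection{Majorana Phases and $\boldsymbol{\mbb}$}

Using $e^Te=\cos2\beta$ and $e^\dagger v^*=v^\dagger e^*=-i\sin2\beta$ in Eqs.~\eqref{eq:normal} and~\eqref{eq:eigen}, we find
\begin{align}
(\M)_{ee}=m_0\cos2\beta-c\,\sin^22\beta\,,\qquad (\M^{-1})_{ee}=\frac{\cos2\beta}{m_0}\,.
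\label{eq:Mee}
\end{align}
Since $\sin2\beta\neq0$, we have $c=0$ if and only if $(\M)_{ee}=m_0^2\,(\M^{-1})_{ee}^*$. In terms of observables this is
\begin{align}
\boxed{\ \sum_i U_{ei}^2\left(m_i-\frac{m_0^2}{m_i}\right)=0\,,\qquad \frac1{m_0^2}=\sum_i\frac{|U_{ei}|^2}{m_i^2}\,.\ }
\label{eq:sumrule}
\end{align}
The condition is necessary and sufficient, so no further constraint is hidden in $c=0$. Like the usual neutrino mass sum rules~\cite{sumrules}, it describes a triangle in the complex plane. Unlike them, it has no group-theoretical constants as coefficients and involves only the masses and the first row of $U$.

We show in App.~\ref{app:triangle} that for NO the triangle closes if and only if
\begin{align}
\frac{m_3-m_1}{m_2+m_1}\ \leq\ \rho\ \leq\ \frac{m_3+m_1}{m_2-m_1}\,,\qquad
\rho\equiv\frac{P_2}{P_3}\,\frac{P_1\Delta m^2_{21}m_3^2-P_3\Delta m^2_{32}m_1^2}{P_1\Delta m^2_{31}m_2^2+P_2\Delta m^2_{32}m_1^2}\,.
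\label{eq:window}
\end{align}
The phases $\varphi_2$ and $\varphi_3$ are then fixed by $m_1$, up to a common sign. The right inequality is equivalent to a lower bound on $m_1$, which evaluates to
\begin{align}
m_1\geq4.1\meV\,,\qquad \sum_i m_i\geq64\meV\qquad(\mathrm{NO})\,.
\label{eq:bound}
\end{align}
The errors in Tab.~\ref{tab:data} move the bound on $m_1$ by about $0.1\meV$. It is attained at the CP conserving values $(\varphi_2,\varphi_3)=(0,\pi)$. For IO the same formulae give $m_3\gtrsim17\meV$ and $\sum_i m_i\gtrsim0.12\,\mathrm{eV}$.

The phases can be eliminated from $\mbb$ altogether. For either ordering we obtain (App.~\ref{app:mbb})
\begin{align}
\boxed{\ \mbb^2=m_0^2+\frac{m_0^4\,(m_\beta^2-m_0^2)^2}{(m_1^2-m_0^2)(m_2^2-m_0^2)(m_3^2-m_0^2)}\,.\ }
\label{eq:mbb}
\end{align}
The right-hand side depends only on the lightest mass and on measured quantities, not on $\theta_{23}$ or $\delta_\mathrm{CP}$. The familiar band in the $m_1$--$\mbb$ plane thus collapses to a curve, illustrated in Tab.~\ref{tab:mbb}. Near its lower end the curve avoids the cancellation $\mbb=0$ that is otherwise possible for these masses.

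\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$m_1$ & 4.1 (minimum) & 5 & 10 & 20 & 40\\
\hline
$\sum_i m_i$ & 64.0 & 65.4 & 74.3 & 95.8 & 145.1\\
$m_0$ & 4.8 & 5.8 & 10.8 & 20.7 & 40.5\\
$\mbb$ from Eq.~\eqref{eq:mbb} & 4.5 & 5.4 & 9.8 & 16.9 & 26.2\\
$\mbb$ for free phases & 0--6.8 & 0--7.5 & 1.7--11.9 & 5.9--21.3 & 13.6--40.8\\
\hline
\end{tabular}
\caption{\label{tab:mbb} Predictions for NO, in meV. All columns satisfy Eq.~\eqref{eq:window}.}
\end{table}

For comparison, HR found $m_1\gtrsim12\meV$, i.e.~$\sum_i m_i\gtrsim78\meV$, for real $\mu$--$\tau$ antisymmetric perturbations. Even our lower value~\eqref{eq:bound} is being tested by cosmology. Recent $95\%$~C.L.~limits in $\Lambda$CDM are $59$--$64\meV$~\cite{DESI}, but they rise above $0.1\,\mathrm{eV}$ if dark energy evolves~\cite{Giare}.

\subsection{Reactor Angle}

We turn to Dirac neutrinos. Let $\eta$ be the angle between $e$ and an $O(2)$ plane, $\sin\eta=|e^\dagger S|$. Eq.~\eqref{eq:planes} gives
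\begin{align}
\sin\eta\geq\left|\sqrt{1-r}\,|U_{e3}|-\sqrt r\,|U_{e1}|\right|,
\label{eq:eta}
\end{align}
with equality for a suitable $\phi$. Hence $e$ lies in an $O(2)$ plane if and only if $P_3\Delta m^2_{32}=P_1\Delta m^2_{21}$, that is
\begin{align}
\boxed{\ m_\beta=m_2\qquad\Longleftrightarrow\qquad \tan\theta_{13}=\cos\theta_{12}\sqrt{\frac{\Delta m^2_{21}}{\Delta m^2_{32}}}\,.\ }
\label{eq:dirac}
\end{align}
The absolute mass scale has dropped out, and $m_1=0$ is allowed. For IO the condition is $m_\beta=m_1$, which gives $\sin^2\theta_{13}\simeq0.009$ and is excluded. The ordering must therefore be normal.

An equivalent form of Eq.~\eqref{eq:dirac} is $\sin^2\theta_{13}=r\,(1-P_2)$. For $P_2=1/3$ this is the relation of Ref.~\cite{HS}. The $O(2)$ symmetry thus provides a reason for that relation and separates it from the excluded trimaximal column.

Numerically, Eq.~\eqref{eq:dirac} predicts
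\begin{align}
\sin^2\theta_{13}=0.0208\pm0.0003\,,
\end{align}
where we neglect correlations among the inputs. This is $2.5\sigma$ below the value in Tab.~\ref{tab:data}. With the JUNO values~\cite{JUNO} as input the prediction is $0.0207\pm0.0004$, which is $1.5\sigma$ below the Daya Bay result $0.02175\pm0.00063$~\cite{DB}. Equivalently, the global fit puts the right-hand side of Eq.~\eqref{eq:eta} at $0.0054\pm0.0021$. The electron neutrino is thus about $0.3^\circ$ away from the nearest $O(2)$ plane.

If one also adopts the singlet $S=(0,1,-1)^T/\sqrt2$ of HR, then $S\perp\nu_2$ implies $|U_{\mu2}|=|U_{\tau2}|$. This is the known hidden-$\mathbb{Z}_2$ correlation between $\theta_{23}$ and $\delta_\mathrm{CP}$~\cite{GDR}.

\section{Minimal Models}
\label{sec:model}

For Majorana neutrinos we use the same fields as HR: three right-handed neutrinos and three Higgs doublets. Their transformation properties are
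\begin{align}
\begin{array}{c|cccccccc}
 & L_{1,2} & L_S & e_R & \mu_R,\tau_R & N_{1,2} & N_S & \phi_{1,2} & \phi_3\\ \hline
O(2) & \rep2 & \rep1 & \rep1' & \rep1 & \rep2 & \rep1 & \rep2 & \rep1\\
U(1)_X & 1&0&0&0&1&0&1&0
\end{array}
\end{align}
where $\rep1'$ is odd under reflections. The new ingredient is the global $U(1)_X$, a common phase rotation of all $O(2)$ doublets. Quarks are neutral and couple only to $\phi_3$.

All dimension-four terms respect both groups. The dimension-three Majorana masses respect $O(2)$ but break $U(1)_X$, and the dimension-two scalar masses break both. Such a pattern of soft breaking is stable under renormalization, and has been used for lepton flavor before~\cite{GL}.

We write $\langle\phi_i\rangle=w\,v_i$ for $i=1,2$ and $\langle\phi_3\rangle=w_3$, where $v$ is a complex unit vector. Up to a phase and an $O(2)$ transformation, $v$ has the form given in Eq.~\eqref{eq:normal}. We denote by $e_0=(\cos\beta,i\sin\beta)^T$ the vector in $D$ orthogonal to it.

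\subsection{Neutrino Masses}

With $\tilde\phi\equiv i\sigma_2\phi^*$, the most general $O(2)$ invariant couplings are
\begin{align}
\begin{split}
-\mathcal{L}\supset{}& p_1\,\overline L_S\tilde\phi_3N_S+p_2\,\overline L_i\tilde\phi_3N_i+p_3\,\overline L_i\tilde\phi_iN_S+p_4\,\overline L_S\tilde\phi_iN_i\\
&+\tfrac12M_D\,\overline{N_i^c}N_i+\tfrac12M_S\,\overline{N_S^c}N_S+\mathrm{h.c.},
\end{split}
\end{align}
where the complex $p_j$ are labeled as in Ref.~\cite{HR}. The Dirac mass matrix is
\begin{align}
m_D=\matrixx{p_2w_3^*\,\eins & p_3w\,v^*\\ p_4w\,v^\dagger & p_1w_3^*}.
\end{align}
The seesaw formula $\M=-m_D\,\mathrm{diag}(M_D,M_D,M_S)^{-1}m_D^T$ gives precisely the matrix~\eqref{eq:normal}, with
\begin{align}
\begin{aligned}
m_0&=-\frac{p_2^2\,w_3^{*2}}{M_D}\,, & n&=-w\,w_3^*\left(\frac{p_2p_4}{M_D}+\frac{p_1p_3}{M_S}\right),\\
c&=-\frac{p_3^2\,w^2}{M_S}\,, & s&=-\frac{p_4^2\,w^2\,v^\dagger v^*}{M_D}-\frac{p_1^2\,w_3^{*2}}{M_S}\,.
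\end{aligned}
\end{align}
The phase of $m_0$ can be absorbed in $L_{1,2}$, and we have not expanded in $w/w_3$.

The $p_3$ term carries $X=-2$ and is forbidden, while the other three Yukawa couplings are allowed. Therefore $c=0$. The parameters $m_0$, $n$ and $s$ can be given any values by choosing $p_2$, $p_4$ and $p_1$ in turn.\footnote{For $p_1=0$ the matrix is singular. Its massless state then lies in $\mathrm{span}(v,S)$ and has no $\nu_e$ component, contrary to observation.} It remains to show that the electron points along $e_0$.

\subsection{Charged Leptons}

The allowed couplings are
\begin{align}
-\mathcal L\supset y_e\,\epsilon_{ij}\overline L_i\phi_j\,e_R+\sum_{k=\mu,\tau}\left(y_k\,\overline L_i\phi_i+y_k'\,\overline L_S\phi_3\right)k_R+\mathrm{h.c.}
\end{align}
The first column of the mass matrix $\mathcal{M}_\ell$ is $y_ew\,e_0^*$. The other two are arbitrary vectors in $\mathrm{span}(v,S)$. For $y_e\to0$ the electron is massless and $e=e_0$ exactly, while the muon and tau directions form an arbitrary orthonormal pair in $\mathrm{span}(v,S)$.

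For small $y_e$, put $H_\ell=\mathcal M_\ell\mathcal M_\ell^\dagger$ and $\mu=|y_ew|\cos2\beta\ll m_\mu$. From $e_0^*=\cos2\beta\,e_0-i\sin2\beta\,v$ we obtain
\begin{align}
(H_\ell-\mu^2)\,e_0=-i\mu^2\tan2\beta\;v\,.
\label{eq:residual}
\end{align}
Let $\xi$ be the angle between $e$ and $e_0$. Projecting Eq.~\eqref{eq:residual} on the muon and tau eigenvectors, and then on $e$, gives
\begin{align}
\sin\xi\leq\frac{\mu^2\tan2\beta}{m_\mu^2-\mu^2}\,,\qquad 0\leq\mu^2-m_e^2\leq\mu^2\tan2\beta\,\tan\xi\,.
\end{align}
Thus $\mu\simeq m_e$ and $\xi\lesssim(m_e/m_\mu)^2\tan2\beta$. Since $\cos2\beta=\mbb/m_0$, this is below $3\times10^{-5}$ for all columns of Tab.~\ref{tab:mbb}. Up to this correction, the tree-level model reproduces exactly those masses and mixing matrices that satisfy Eq.~\eqref{eq:sumrule}.

The hierarchy $m_e\ll m_\mu\ll m_\tau$ follows from small couplings of $e_R$ and $\mu_R$, each protected by a chiral symmetry. No cancellation is needed, and $\theta_{23}$ is large whenever $|y_\tau w|\sim|y_\tau'w_3|$. HR considered this assignment of the right-handed leptons for real vevs and discarded it. Real vevs correspond to $\beta=0$, where $\nu_e$ does not mix.

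\subsection{Vacuum and Radiative Corrections}

Any vev direction can be the global minimum. Consider
\begin{align}
V=\lambda\Big(\sum_a\phi_a^\dagger\phi_a\Big)^2+\sum_{a,b}\mu^2_{ab}\,\phi_a^\dagger\phi_b\,,
\end{align}
and let the Hermitian matrix $\mu^2_{ab}$ have a simple lowest eigenvalue $-\mu_0^2<0$ with eigenvector $(wv,w_3)$. Then $V\geq\lambda Y^2-\mu_0^2Y$ with $Y=\sum_a\phi_a^\dagger\phi_a$. Equality holds only if all three fields are multiples of one doublet along that eigenvector, so the vacuum conserves electric charge.

There is no physical Goldstone boson. The other two doublets have masses $m_H$ set by the eigenvalue gaps, and can be heavy enough to suppress flavor violation. The remaining quartic couplings then shift the vev direction only slightly. This does not affect the sum rule, which holds for every direction.

The condition $c=0$ also survives the running above $m_H$. The $O(2)$ invariant dimension-five operators $\overline L\,\overline L\,\tilde\phi\tilde\phi$ have $X=0$, $-2$ or $-4$, and only those with $X=-4$ contribute to $c$. They are absent at tree level. They cannot arise from operator mixing either, because all dimensionless couplings conserve $X$. We estimate the finite threshold corrections to be of relative size $\lambda/16\pi^2$ and $|p_j|^2/16\pi^2$, but have not computed them.

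Below $m_H$, one-loop Standard Model running multiplies the mass matrix by a common factor and by $T=\mathrm{diag}(1,1,1+\varepsilon)$ on each left-handed index. Here $|\varepsilon|\lesssim3\times10^{-5}$~\cite{RGE}, which is negligible.

\subsection{Dirac Neutrinos}

We now impose lepton number and keep only two right-handed neutrinos, $N_{1,2}\sim\rep2$. They couple to their own Higgs doublets $\Phi_{1,2}\sim\rep2$ and $\Phi_3\sim\rep1$, as in neutrinophilic models~\cite{DL}. This is ensured by a softly broken $\mathbb{Z}_2$ under which $N$ and $\Phi$ are odd. No $U(1)_X$ is needed, because $O(2)$ alone allows only
\begin{align}
-\mathcal L\supset p_2\,\overline L_i\tilde\Phi_3N_i+p_4\,\overline L_S\tilde\Phi_iN_i+\mathrm{h.c.}
\qquad\Rightarrow\qquad m_D=\matrixx{a\,\eins\\ b\,u^\dagger}.
\end{align}
Here $u$ is the unit vector along $\langle\Phi_{1,2}\rangle$, which need not be parallel to $v$. The doublet block of $m_Dm_D^\dagger$ is $|a|^2\eins$, so $D$ is an $O(2)$ plane, and
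\begin{align}
m_1=0\,,\qquad m_2=|a|\,,\qquad m_3^2=|a|^2+|b|^2\,,\qquad P_2=1-|u^\dagger e|^2\,.
\end{align}
The charged-lepton sector is unchanged. It gives $\eta\leq\xi$, and $\eta=0$ for real $v$, which is now permitted. Three parameters thus determine $m_2$, $m_3$, $\theta_{12}$ and $\theta_{13}$, and they obey Eq.~\eqref{eq:dirac}. The mass sum takes its minimal value of $59\meV$.

Running below $m_H$ replaces $H$ by $THT$, up to a common factor. This leaves $m_\beta$ unchanged. By Ostrowski's theorem~\cite{HJ} it multiplies each $m_i$ by a number between $1$ and $1+\varepsilon$, so $m_\beta=m_2$ is preserved to relative accuracy $|\varepsilon|$.

A less rigid version needs no additional scalars. Take the $SO(2)$ model of HR with real Yukawa couplings, and remove the singlet right-handed neutrino and the Majorana masses. The doublet rows of $m_D$ are then proportional to $p_2\eins+p_5\,\epsilon$, a multiple of an orthogonal matrix, so $D$ is again an $O(2)$ plane. In that model $\mathcal M_\ell$ has a row in $D$ whose norm $\mu$ is of order $m_e$. Expanding the corresponding unit vector in charged-lepton eigenstates gives
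\begin{align}
\sin^2\eta\leq\frac{\mu^2-m_e^2}{m_\mu^2-m_e^2}\,.
\end{align}
Eq.~\eqref{eq:eta} then holds with $\eta$ of order $m_e/m_\mu=0.0048$. This is the size of the deviation preferred by the present global fit.

\section{Conclusions}
\label{sec:conclusions}

The hidden $O(2)$ is useful beyond the limit $\dsol=0$. If its breaking stays out of the doublet block, it gives relations among physical observables that hold for complex couplings and to all orders in the breaking.

For Majorana neutrinos, the sum rule~\eqref{eq:sumrule} fixes both Majorana phases and $\mbb$ in terms of the lightest mass, starting at $(m_1,\mbb)=(4.1,4.5)\meV$ for normal ordering. It follows from a three-Higgs-doublet seesaw with the full $O(2)$ and one extra $U(1)$, in which the charged leptons need no cancellations. For Dirac neutrinos, the symmetry fixes $\theta_{13}$ in terms of $\theta_{12}$ and the two mass splittings, and requires normal ordering.

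Our models accommodate $\theta_{12}$, $\theta_{23}$ and $\delta_\mathrm{CP}$ but do not predict them. Both sum rules can be falsified. The Majorana one would be excluded by a robust bound $\sum_i m_i<64\meV$. The strict Dirac one is already in $2.5\sigma$ tension with the global fit, and a better measurement of $\theta_{13}$ will decide it.

\appendix

\section{Triangle Condition}
\label{app:triangle}

Let $\omega_i\equiv P_i(1-m_0^2/m_i^2)$. By Eq.~\eqref{eq:m0}, $\sum_i\omega_i=0$, and Eq.~\eqref{eq:sumrule} reads
\begin{align}
m_1\omega_1+m_2\omega_2\,e^{i\varphi_2}+m_3\omega_3\,e^{i\varphi_3}=0\,.
\end{align}
For NO we have $m_1<m_0<m_3$, hence $\omega_1<0<\omega_3$. There are two cases.

If $\omega_2\leq0$, then $m_3\omega_3=m_3(|\omega_1|+|\omega_2|)>m_1|\omega_1|+m_2|\omega_2|$, and there is no solution.

If $\omega_2>0$, then $m_1|\omega_1|=m_1(\omega_2+\omega_3)<m_2\omega_2+m_3\omega_3$ holds automatically. The remaining triangle inequalities are
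\begin{align}
|m_2\omega_2-m_3\omega_3|\leq m_1(\omega_2+\omega_3)\,.
\end{align}
These are Eq.~\eqref{eq:window} with $\rho=\omega_2/\omega_3$. The explicit form of $\rho$ follows from $\omega_i=P_i\,m_0^2\sum_jP_j\,(m_j^{-2}-m_i^{-2})$. With $a_i\equiv m_i|\omega_i|$, the phases are
\begin{align}
\cos\varphi_2=\frac{a_1^2+a_2^2-a_3^2}{2a_1a_2}\,,\qquad
\cos\varphi_3=\frac{a_1^2+a_3^2-a_2^2}{2a_1a_3}\,,\qquad
a_2\sin\varphi_2=-a_3\sin\varphi_3\,.
\end{align}

To obtain the lower bound on $m_1$, we write
\begin{align}
\rho=\frac{P_2}{P_3}\,\frac{1+k_1m_1^2}{1+k_2m_1^2}\,,\qquad
k_1=\frac{P_1\Delta m^2_{21}-P_3\Delta m^2_{32}}{P_1\Delta m^2_{21}\Delta m^2_{31}}\,,\qquad
k_2=\frac{P_1\Delta m^2_{31}+P_2\Delta m^2_{32}}{P_1\Delta m^2_{21}\Delta m^2_{31}}\,.
\end{align}
Since $k_2>0$ and $k_2>k_1$, $\rho$ decreases strictly with $m_1$, starting from $P_2/P_3=13.26$. The upper limit in Eq.~\eqref{eq:window} equals $(m_3+m_1)(m_2+m_1)/\Delta m^2_{21}$. It increases strictly and without bound, starting from $r^{-1/2}=5.81$. The two functions therefore cross exactly once.

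With $k_1=-3.09\times10^{-5}\meV^{-2}$ and $k_2=1.911\times10^{-2}\meV^{-2}$, both equal $10.00$ at $m_1=4.125\meV$. The left inequality of Eq.~\eqref{eq:window} holds there as well, so the bound is sharp. For IO one relabels $(1,2,3)\to(3,1,2)$ throughout.

\section{Effective Majorana Mass}
\label{app:mbb}

For $c=0$, Eq.~\eqref{eq:normal} gives
\begin{align}
K\equiv\M\M^\dagger-m_0^2=\matrixx{|n|^2\,v^*v^T & m_0n^*\,v+ns^*\,v^*\\ m_0n\,v^\dagger+n^*s\,v^T & |n|^2+|s|^2-m_0^2}.
\end{align}
Its $ee$ element is
\begin{align}
m_\beta^2-m_0^2=e^\dagger Ke=|n|^2\sin^22\beta\,.
\end{align}
In the orthonormal basis $(e^*,v^*,S)$, the first row of $K$ is $(0,\,0,\,im_0n^*\sin2\beta)$ and the central element is $|n|^2$. Hence
\begin{align}
\prod_i(m_i^2-m_0^2)=\det K=-m_0^2\,|n|^4\sin^22\beta\,.
\end{align}
The left-hand side is nonzero, because all $\omega_i\neq0$ by App.~\ref{app:triangle}. Eliminating $|n|$ yields
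\begin{align}
\sin^22\beta=-\frac{m_0^2\,(m_\beta^2-m_0^2)^2}{\prod_i(m_i^2-m_0^2)}\,.
\end{align}
Together with $\mbb=m_0\cos2\beta$ from Eq.~\eqref{eq:Mee}, this is Eq.~\eqref{eq:mbb}.

As a check, at the threshold of App.~\ref{app:triangle} we have $m_0^2=23.12\meV^2$ and $m_\beta^2=95.47\meV^2$, so Eq.~\eqref{eq:mbb} gives $\mbb=4.52\meV$. The direct sum $P_1m_1+P_2m_2-P_3m_3=(2.807+2.842-1.127)\meV$ agrees.

\end{document}
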